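\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\vol}{{\rm vol}}
\newcommand{\hvol}{\widehat{\rm vol}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\lct}{{\rm lct}}
\newcommand{\mult}{{\rm mult}}
\newcommand{\Val}{{\rm Val}}
\newcommand{\QM}{{\rm QM}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}
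\title{Convexity of Valuations and Critical Points\\ of the Normalized Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the normalized volume function of a klt singularity has, up to scaling, only one critical point. A quasi-monomial valuation which cannot be improved to first order inside the simplices containing it is the global minimizer, and hence induces the stable degeneration. Every compact subset of a strict sublevel set in a dual complex can be contracted inside that sublevel set on a higher model. For a log Fano pair, a critical point of the ratio $A/S$ with value at most one computes the stability threshold. All of this follows from a convexity theorem for the log discrepancy.
\end{abstract}

\tableofcontents

\section{Introduction}
All varieties are defined over $\mathbb C$. The local stability theory of a klt singularity $o\in(X,D)$ is a variational theory. Its functional is the normalized volume $\hvol$ of \cite{Li18}, defined on the space $\Val_{X,o}$ of valuations centered at $o$. Li and Xu \cite{LX20} showed that a divisor minimizes $\hvol$ exactly when it is a K-semistable Koll\'ar component. The minimizer is now well understood. It exists \cite{Blu18}, it is quasi-monomial \cite{Xu20} and unique up to scaling \cite{XZ21}, and it degenerates the singularity to a K-semistable log Fano cone \cite{LX18,XZ25}. See \cite{XZ26} for a recent account.

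This paper concerns the functional away from its minimum. On the Reeb cone of a torus action the volume is convex \cite{MSY08,LX18}, so a critical point is a minimum and the sublevel sets are contractible. The space $\Val_{X,o}$ has no such linear structure. Xu and Zhuang \cite{XZ21} join two valuations by a geodesic of filtrations, but this geodesic usually leaves $\Val_{X,o}$. One can return by taking a valuation that computes a log canonical threshold. That suffices to compare two global minimizers, but the valuation obtained can be far from the starting point. We show that one can return to $\Val_{X,o}$ close to the starting point, with no loss in log discrepancy or in volume. As a result, both conclusions known for the Reeb cone hold on the whole valuation space.

\subsection{Critical valuations}
A log smooth model $(W,E)$ determines a complex $\QM(W,E)$ of cones of monomial valuations (Section~\ref{ss-val}). A \emph{segment from $v$} is a path $(v_t)_{0\le t\le\tau}$ with $v_0=v$ which lies in one cone of some log smooth model and whose weights are affine in $t$.

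\begin{defn}
A quasi-monomial valuation $v$ is \emph{critical} for a function $\Phi$ if every segment from $v$ satisfies
\[
\limsup_{t\to0^+}\frac{\Phi(v_t)-\Phi(v)}{t}\ge0 .
\]
\end{defn}

Here is the main result.

\begin{thm}\label{t-main}
Let $o\in(X=\Spec R,D)$ be a klt singularity and $v\in\Val_{X,o}$. The following are equivalent.
\begin{enumerate}
\item $v$ minimizes $\hvol$.
\item $v$ is a local minimizer of $\hvol$ for the weak topology.
\item $v$ is quasi-monomial and critical for $\hvol$.
\end{enumerate}
\end{thm}

No finite generation is assumed in (3), and $v$ is not assumed to be an lc place of any boundary. By \cite{LX20,XZ25} these properties become consequences. In particular, a critical divisor is automatically a K-semistable Koll\'ar component, and a critical valuation of any rank has a finitely generated graded ring.

We deduce Theorem~\ref{t-main} from the next two theorems. Write $A=A_{(X,D)}$ for the log discrepancy. Inequalities between valuations, or between their linear combinations, are inequalities of functions on $R$. The first theorem says that $A$ is convex.

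\begin{thmx}\label{t-convex}
Let $v,w\in\Val_{X,o}$ have finite log discrepancy, and choose $\kappa$ with $w\le\kappa v$. For every $t\in[0,1]$ and every nonzero $q\in R$ there is $u\in\Val_{X,o}$ such that
\[
u\ge(1-t)v+tw,\qquad A(u)\le(1-t)A(v)+tA(w),\qquad u(q)\le(1-t+\kappa t)\,v(q).
\]
\end{thmx}

A valuation with the first two properties is provided by \cite{XZ21}. The third property is the new one, and it keeps $u$ near $v$. We obtain it by replacing the log canonical threshold with the jumping numbers of high powers of $q$.

The second theorem turns the valuations $u$ into a direction of descent.

\begin{thmx}\label{t-descent}
If a quasi-monomial $v\in\Val_{X,o}$ does not minimize $\hvol$, then there are a segment $(v_t)$ from $v$ and $\eta>0$ such that $\hvol(v_t)\le\hvol(v)-\eta t$.
\end{thmx}

The difficulty is that the graded ring of $v$ need not be finitely generated. A single model sees only finitely many functions, and retracting to it increases the volume. We bound the loss on all the other functions by a constant which is fixed before the model is chosen.

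\subsection{Sublevel sets}
For a log smooth model $(W,E)$ on which the fiber over $o$ is a union of components of $E$, let $\cD(W)$ be the dual complex of this fiber. We realize it as the set of monomial valuations along the fiber with $A=1$. Put
\[
\cD(W)^{<c}=\{u\in\cD(W)\mid\hvol(u)<c\}.
\]

\begin{thmx}\label{t-sublevel}
Let $K\subset\cD(W)^{<c}$ be nonempty and compact. There is a model $W'$ dominating $W$ such that the inclusion $K\to\cD(W')^{<c}$ is null-homotopic.
\end{thmx}

Thus, in the limit over all models, the homotopy type of the sublevel set changes only at the minimum. For $c=\infty$ this is the contractibility of the dual complex, due to de Fernex, Koll\'ar and Xu \cite{dFKX17}.

\subsection{Log Fano pairs}
For a log Fano pair $(V,\Delta)$, let $S(v)$ be the expected vanishing order of $-K_V-\Delta$ along $v$. The stability threshold is $\delta(V,\Delta)=\inf A/S$, and the pair is K-semistable if and only if $\delta\ge1$ (see \cite{BJ20}).

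\begin{thmx}\label{t-fano}
Let $v$ be a nontrivial quasi-monomial valuation on a log Fano pair $(V,\Delta)$. If $v$ is critical for $A/S$ and $A(v)\le S(v)$, then $v$ computes $\delta(V,\Delta)$. In particular, if there is one critical valuation with $A(v)=S(v)$, then $(V,\Delta)$ is K-semistable.
\end{thmx}

The bound $A(v)/S(v)\le1$ cannot be replaced by a larger constant.

\medskip
Section~\ref{s-pre} collects the known results that we use. Section~\ref{s-convex} proves Theorem~\ref{t-convex}. Section~\ref{s-crit} constructs segments of descent and proves Theorems~\ref{t-descent}, \ref{t-main} and \ref{t-fano}. Section~\ref{s-sub} proves Theorem~\ref{t-sublevel}, and Section~\ref{s-ex} gives examples.

\medskip
\noindent{\it Earlier work and scope.} The geodesic of filtrations, and the use of the summation formula for multiplier ideals along it, are due to Xu and Zhuang \cite{XZ21}. They also characterize the minimizer by an inequality tested against all valuations, whereas Theorem~\ref{t-main} tests only adjacent ones. Convexity of multiplicities along geodesics comes from \cite{XZ21,BLQ24}, and a global counterpart appears in \cite{BLXZ23}. Valuations computing jumping numbers were studied in \cite{JM12}. Proposition~\ref{p-nonlc} is a local form of a theorem of Nakamura \cite{Nak21}, proved by the method of \cite{dFKX17}. Paths of Koll\'ar valuations were studied in \cite{LiuX24}. Our results concern one singularity at a time. They do not settle the deeper question, going back to \cite{LX20}, of controlling the volume along an arbitrary sequence of birational modifications.

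\section{Preliminary}\label{s-pre}
\noindent{\bf Notation and conventions.} Our terminology for pairs is that of \cite{KM98}. We fix a klt pair $(X,D)$ of dimension $n\ge2$, where $X=\Spec R$ and $D\ge0$ is a $\bQ$-divisor, and a closed point $o$ with ideal $\fm$. (For $n=1$ the space $\Val_{X,o}$ is a single ray.) We write $\fa_\lambda(v)=\{f\in R\mid v(f)\ge\lambda\}$.

\subsection{Valuations and models}\label{ss-val}
A \emph{log smooth model} is a projective birational morphism $W\to X$ from a smooth variety, together with a reduced simple normal crossing divisor $E=\sum E_j$ containing the exceptional locus and the strict transform of $D$. We require all intersections of components of $E$ to be connected, which can be arranged by blowing up strata. A model $(W',E')$ \emph{dominates} $(W,E)$ if $W'$ maps to $W$ over $X$ and $E'$ contains the preimage of $E$.

Each stratum of $E$ carries a simplicial cone of monomial valuations, with the weights $u(E_j)$ as coordinates. The union of these cones is $\QM(W,E)$. The retraction $r_W$ sends a valuation $u$ to the monomial valuation with weights $u(E_j)$. We use the following facts from \cite{JM12,BdFFU15}.
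\begin{enumerate}
\item[(V1)] On each cone, $A$ is linear, and for each nonzero $f\in R$ the function $u\mapsto u(f)$ is concave, homogeneous and nondecreasing in the weights.
\item[(V2)] We have $r_W(u)\le u$ and $A(r_W(u))\le A(u)$. The valuations $u$ and $r_W(u)$ agree on every ideal whose pullback defines a divisor supported on $E$.
\item[(V3)] If $(W',E')$ dominates $(W,E)$, then $\QM(W,E)\subset\QM(W',E')$ and $r_W\circ r_{W'}=r_W$.
\item[(V4)] The function $A$ is lower semicontinuous for the weak topology, that is, for pointwise convergence on $R$.
\end{enumerate}

\subsection{Normalized volume}
For $v\in\Val_{X,o}$ put
\[
\vol(v)=\lim_{\lambda\to\infty}\frac{\dim R/\fa_\lambda(v)}{\lambda^n/n!},\qquad \hvol(v)=A(v)^n\vol(v),
\]
with $\hvol(v)=\infty$ if $A(v)=\infty$. If $u\ge av$ with $a>0$, then $\vol(u)\le a^{-n}\vol(v)$.

The Izumi inequality of \cite{Li18} gives a constant $c_0$ with
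\[
v(\fm)\,\ord_\fm\le v\le c_0A(v)\,\ord_\fm .
\]
So any two valuations in $\Val_{X,o}$ with finite log discrepancy are bounded by multiples of each other, and they have positive volume. For $a,b>0$ the set
\begin{equation}\label{e-compact}
\{v\in\Val_{X,o}\mid v(\fm)\ge a,\ A(v)\le b\}
\end{equation}
is sequentially compact \cite[Section 3.2]{LX20}.

\subsection{Geodesics and multiplier ideals}\label{ss-geo}
Let $v,w\in\Val_{X,o}$ have finite log discrepancy and let $t\in[0,1]$. Define $\cF^\lambda=\cF^\lambda_t(v,w)$ to be the ideal generated by
\[
\{g\in R\mid(1-t)v(g)+tw(g)\ge\lambda\}.
\]
These ideals are $\fm$-primary for $\lambda>0$, and $\cF^\lambda\cF^\mu\subset\cF^{\lambda+\mu}$. This is the geodesic of \cite{XZ21,BLQ24}. Its multiplicity is
\[
\mult(\cF)=\lim_{m\to\infty}\frac{\dim R/\cF^m}{m^n/n!}=\lim_{m\to\infty}\frac{\mult(\cF^m)}{m^n},
\]
where the second equality is from \cite{LM09,Cut13}.

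\begin{thm}[{\cite[Theorem 1.1]{BLQ24}}]\label{t-blq}
We have $\mult(\cF_t(v,w))^{-1/n}\ge(1-t)\vol(v)^{-1/n}+t\,\vol(w)^{-1/n}$.
\end{thm}

We write $\cJ(\fa^s)$ for the multiplier ideal on $(X,D)$. A function $h$ belongs to it if and only if $u(h)+A(u)>s\,u(\fa)$ for all divisorial valuations $u$ over $X$. By (V1) and (V2), this inequality then holds for all $u\in\Val_{X,o}$. The same applies to products of ideals with real exponents.

\begin{thm}[Summation formula, \cite{Tak06,JoM08}]\label{t-sum}
For nonzero $g_1,\dots,g_N\in R$ and $s>0$,
\[
\cJ\big((g_1,\dots,g_N)^s\big)=\sum_{s_1+\dots+s_N=s,\ s_j\ge0}\cJ(g_1^{s_1}\cdots g_N^{s_N}).
\]
\end{thm}

\subsection{Okounkov bodies}\label{ss-ok}
Let $v\in\Val_{X,o}$ be quasi-monomial. Choose a model on which $v$ is monomial in $y_1,\dots,y_r$ with rationally independent weights $\alpha_1,\dots,\alpha_r$. Complete these functions to coordinates $y_1,\dots,y_n$ at a general closed point of the center of $v$. Put $\ell(\gamma)=\sum_{i\le r}\alpha_i\gamma_i$, and order $\bZ^n$ first by $\ell$ and then lexicographically. Let $\nu(f)$ be the least exponent in the Taylor series of $f$. Then $\nu$ is a valuation with one-dimensional leaves, $v=\ell\circ\nu$, and $\Gamma=\nu(R\setminus0)$ generates $\bZ^n$. For an $\fm$-primary ideal $I$,
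\begin{equation}\label{e-count}
\dim R/I=\#\big(\Gamma\setminus\nu(I\setminus0)\big).
\end{equation}

Let $\Sigma$ be the closed convex cone spanned by $\Gamma$. By \eqref{e-count}, the number of $\gamma\in\Gamma$ with $\ell(\gamma)<\lambda$ is $O(\lambda^n)$. So the convex set $\Sigma\cap\{\ell\le1\}$ has finite volume. It has nonempty interior, hence it is bounded. Put $P=\Sigma\cap\{\ell=1\}$, and let $\sigma$ be the Lebesgue probability measure on $P$.

For $u\in\Val_{X,o}$ with $A(u)<\infty$ and $\gamma$ in the interior of $\Sigma$, define
\begin{equation}\label{e-phi}
\varphi_u(\gamma)=\sup\Big\{\sum_jc_j\,u(f_j)\ \Big|\ 0\ne f_j\in R,\ c_j\ge0,\ \sum_jc_j\,\nu(f_j)=\gamma\Big\},
\end{equation}
where the sums are finite. We have $\varphi_v=\ell$. By the Izumi inequality, $\varphi_u$ is bounded above and below on $P$ by positive constants.

\begin{lem}\label{l-volume}
We have $\vol(u)=\vol(v)\int_P\varphi_u^{-n}\,d\sigma$.
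\end{lem}
\begin{proof}
This is the usual argument of \cite{LM09,Cut13}. Choose $b$ with $v\le bu$, so that $\fa_{bk}(v)\subset\fa_k(u)$. Consider the graded semigroup of pairs $(\gamma,k)\in\Gamma\times\mathbb N$ with $\ell(\gamma)\le2bk$, and its subsemigroup given by $\gamma\in\nu(\fa_k(u)\setminus0)$. Both generate $\bZ^{n+1}$. Up to sets of measure zero, their Okounkov bodies are $\Sigma\cap\{\ell\le2b\}$ and $\Sigma\cap\{\ell\le2b,\ \varphi_u\ge1\}$. Counting points by \cite[Proposition 2.1]{LM09} and using \eqref{e-count}, we find that $\vol(u)/n!$ is the Euclidean volume of $\{\varphi_u<1\}$. The formula follows by integrating along rays.
\end{proof}

For a finite set $\cG\subset R\setminus0$, let $P_\cG$ be the intersection of $P$ with the cone spanned by $\nu(\cG)$. Define $\varphi_{u,\cG}$ on $P_\cG$ by \eqref{e-phi} with all $f_j\in\cG$. Since $\Gamma$ is countable, countably many $f_j$ suffice in \eqref{e-phi}. Hence there is an increasing sequence of finite sets $\cG$ along which
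\begin{equation}\label{e-exhaust}
\sigma(P\setminus P_\cG)\to0\qquad\text{and}\qquad\int_{P_\cG}\varphi_{u,\cG}\,d\sigma\to\int_P\varphi_u\,d\sigma .
\end{equation}

\section{Convexity of the log discrepancy}\label{s-convex}
Fix $v,w,t$ as in Theorem~\ref{t-convex}. Put
\[
\cF=\cF_t(v,w),\qquad a=(1-t)A(v)+tA(w),\qquad \cF(g)=\sup\{\lambda\ge0\mid g\in\cF^\lambda\}.
\]
Then $\cF(g+h)\ge\min\{\cF(g),\cF(h)\}$ and $\cF(gh)\ge\cF(g)+\cF(h)$. Every generator $g$ of $\cF^\lambda$ satisfies $(1-t+\kappa t)v(g)\ge\lambda$. Therefore
\begin{equation}\label{e-sandwich}
(1-t)v(g)+tw(g)\le\cF(g)\le(1-t+\kappa t)\,v(g)\qquad(g\in R).
\end{equation}

The following estimate is the one behind the inequality for log canonical thresholds in \cite{XZ21}. We will apply it at large exponents.

\begin{lem}\label{l-multiplier}
For $m,\lambda>0$, every $h\in\cJ\big((\cF^m)^{\lambda/m}\big)$ satisfies $\cF(h)>\lambda-a$.
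\end{lem}
\begin{proof}
Choose generators $g_1,\dots,g_N$ of $\cF^m$ with $(1-t)v(g_j)+tw(g_j)\ge m$. By Theorem~\ref{t-sum}, we may assume that $h\in\cJ(\prod g_j^{s_j})$ with $\sum s_j=\lambda/m$. Then
\[
v(h)>\sum s_j\,v(g_j)-A(v),\qquad w(h)>\sum s_j\,w(g_j)-A(w).
\]
Averaging with weights $1-t$ and $t$ gives $(1-t)v(h)+tw(h)>\lambda-a$. Now use \eqref{e-sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-convex}]
Put $b=\sup_{k\ge1}\cF(q^k)/k$. By \eqref{e-sandwich}, $b\le(1-t+\kappa t)v(q)$. It suffices to find $u$ with $u\ge\cF$, $A(u)\le a$ and $u(q)=b$.

Fix $k\ge1$ and put $\lambda=kb+a$. Since $\cF(q^k)\le\lambda-a$, Lemma~\ref{l-multiplier} shows that $q^k\notin\cJ((\cF^m)^{\lambda/m})$ for every $m$. So there is a divisorial valuation $u_{k,m}$ with
\[
A(u_{k,m})+k\,u_{k,m}(q)\le\frac\lambda m\,u_{k,m}(\cF^m).
\]
The left side is positive, so $u_{k,m}$ is centered at $o$. Rescale it so that $u_{k,m}(\cF^m)=m$.

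If $g\in\cF^l$ with $l>0$, then $g^{\lceil m/l\rceil}\in\cF^m$, and hence
\[
u_{k,m}(g)\ge\frac m{\lceil m/l\rceil}.
\]
The right side tends to $l$ as $m\to\infty$. Since $\fm\subset\cF^l$ for small $l>0$, the sequence $(u_{k,m})_m$ lies in a set of the form \eqref{e-compact}. By (V4), a limit $u_k$ of a subsequence satisfies
\[
u_k\ge\cF,\qquad A(u_k)+k\,u_k(q)\le kb+a.
\]
As $u_k$ is a valuation, $u_k(q)=u_k(q^j)/j\ge\cF(q^j)/j$ for all $j$. Thus $u_k(q)\ge b$, and we conclude that
\[
A(u_k)\le a,\qquad b\le u_k(q)\le b+\frac ak .
\]
The sequence $(u_k)$ again lies in a set of the form \eqref{e-compact}. Any limit of a subsequence has the required properties.
\end{proof}

\section{Critical implies the minimum}\label{s-crit}
\subsection{Construction of segments}
It is essential in the next proposition that $C$ does not depend on $\cG$.

\begin{prop}\label{p-segment}
Let $v\in\Val_{X,o}\cap\QM(W,E)$, and let $w\in\Val_{X,o}$ have finite log discrepancy. There is $C>0$ with the following property. Let $\cG\subset R\setminus0$ be finite, and let $(W',E')$ be a model dominating $(W,E)$ such that $E'$ supports the divisors of all elements of $\cG$. Then there is a segment $(v_t)_{0\le t\le\tau}$ from $v$, lying in $\QM(W',E')\cap\Val_{X,o}$, such that
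\begin{enumerate}
\item[(a)] $A(v_t)\le(1-t)A(v)+tA(w)$;
\item[(b)] $v_t\ge(1-Ct)v$;
\item[(c)] $v_t(g)\ge(1-t)v(g)+tw(g)$ for all $g\in\cG$.
\end{enumerate}
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} We express the weights on a model through finitely many functions.

Each $E_j$ is a difference of Cartier divisors whose negatives are globally generated. After adding the same principal divisor to both, they are effective and are defined by ideals $\fb_j,\fb'_j\subset R$. Thus
\[
u(E_j)=u(\fb_j)-u(\fb'_j)\qquad\text{for all }u\in\Val_{X,o}.
\]
Choose finitely many nonzero generators for each of these ideals, and let $q_W\in\fm$ be a nonzero common multiple of all of them. Define $q_{W'}$ in the same way. Fix $\kappa\ge1$ with $w\le\kappa v$, and set
\[
C=1+\frac{2\kappa\,v(q_W)}{\min\{v(E_j)\mid v(E_j)>0\}} .
\]
This number does not involve $\cG$ or $W'$.

\medskip
\noindent{\bf Step 2.} We apply Theorem~\ref{t-convex}.

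Choose $N\ge1$ with $Nv(q_W)\ge v(q_{W'})$, and put $q=q_W^Nq_{W'}$. For $0<\tau<1/C$, let $u_\tau$ be given by Theorem~\ref{t-convex} for $t=\tau$ and this $q$. The function
\[
x(g)=u_\tau(g)-(1-\tau)v(g)
\]
on $R\setminus0$ is nonnegative and additive on products, and $x(q)\le\kappa\tau\,v(q)$. It follows that
\[
x(q_W)\le2\kappa\tau\,v(q_W),\qquad x(q_{W'})\le\kappa\tau\,v(q).
\]
The same bounds hold for all factors of $q_W$ and $q_{W'}$ respectively. Hence
\begin{equation}\label{e-weights}
|u_\tau(E_j)-(1-\tau)v(E_j)|\le2\kappa\tau\,v(q_W),\qquad
|u_\tau(E'_j)-(1-\tau)v(E'_j)|\le\kappa\tau\,v(q).
\end{equation}

\medskip
\noindent{\bf Step 3.} We retract.

The first inequality in \eqref{e-weights} gives $u_\tau(E_j)\ge(1-C\tau)v(E_j)$ for all $j$. As intersections of components are connected, $v$ lies in a face of the cone containing $r_W(u_\tau)$. By (V1),
\[
r_W(u_\tau)\ge(1-C\tau)v .
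\]
By the second inequality, we can fix $\tau$ so small that $u_\tau(E'_j)>0$ whenever $v(E'_j)>0$. Then $v$ and $v_\tau:=r_{W'}(u_\tau)$ lie in a common cone of $\QM(W',E')$. By (V2) and (V3),
\[
A(v_\tau)\le A(u_\tau),\qquad v_\tau\ge r_W(u_\tau),\qquad v_\tau(g)=u_\tau(g)\quad(g\in\cG).
\]
So (a), (b) and (c) hold for $t=\tau$. They are equalities for $t=0$. By (V1) they hold along the whole segment from $v$ to $v_\tau$, and (b) shows that this segment is centered at $o$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-descent} and Theorem~\ref{t-main}}
\begin{proof}[Proof of Theorem~\ref{t-descent}]
Choose $w$ with $\hvol(w)<\hvol(v)$, and rescale so that $A(v)=A(w)=1$. Apply Section~\ref{ss-ok} to $v$. By Lemma~\ref{l-volume} and Jensen's inequality,
\[
\int_P\varphi_w\,d\sigma\ge\Big(\int_P\varphi_w^{-n}\,d\sigma\Big)^{-1/n}=\Big(\frac{\vol(v)}{\vol(w)}\Big)^{1/n}>1 .
\]
Let $C$ be given by Proposition~\ref{p-segment}. By \eqref{e-exhaust}, there is a finite set $\cG$ with
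\[
\theta:=\int_{P_\cG}(\varphi_{w,\cG}-1)\,d\sigma-C\,\sigma(P\setminus P_\cG)>0 .
\]
Let $(v_t)$ be the segment associated with $\cG$. By (b), $\varphi_{v_t}\ge1-Ct$ on $P$. If $\gamma=\sum c_j\nu(g_j)\in P$ with $g_j\in\cG$ and $c_j\ge0$, then $\sum c_jv(g_j)=\ell(\gamma)=1$. So (c) gives
\[
\varphi_{v_t}\ge1-t+t\,\varphi_{w,\cG}\qquad\text{on }P_\cG .
\]
By (a), $A(v_t)\le1$. Lemma~\ref{l-volume} now yields
\[
\frac{\hvol(v_t)}{\hvol(v)}\le\int_{P_\cG}\frac{d\sigma}{(1-t+t\varphi_{w,\cG})^n}+\frac{\sigma(P\setminus P_\cG)}{(1-Ct)^n}=1-n\theta t+O(t^2).
\]
We finish by shortening the segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Clearly (1) implies (2). A minimizer is quasi-monomial by \cite{Xu20}, so (1) implies (3). Theorem~\ref{t-descent} shows that (3) implies (1).

Suppose that $v$ is not a minimizer. We show that (2) fails. If $A(v)=\infty$, every neighborhood of $v$ contains a retraction of $v$, which has finite normalized volume. Otherwise choose $w$ and rescale so that $A(v)=A(w)=1$ and $\vol(w)<\vol(v)$. Let $f_1,\dots,f_k\in R\setminus0$, and apply Theorem~\ref{t-convex} with $q=f_1\cdots f_k$ to obtain $u_t$. As in Step 2 above,
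\[
0\le u_t(f_i)-(1-t)v(f_i)\le\kappa t\,v(q).
\]
So $u_t(f_i)\to v(f_i)$ as $t\to0$. On the other hand $A(u_t)\le1$ and $\cF_t^\lambda(v,w)\subset\fa_\lambda(u_t)$. By Theorem~\ref{t-blq}, $\hvol(u_t)\le\mult(\cF_t(v,w))<\hvol(v)$ for $t>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-fano}}
Choose $r$ such that $L=-r(K_V+\Delta)$ is a very ample Cartier divisor. Let $o\in(X,D)$ be the cone over $(V,\Delta)$, with $R=\bigoplus_mH^0(V,mL)$. It is klt. For a quasi-monomial valuation $u$ on $V$ and $a>0$, let $(u,a)\in\Val_{X,o}$ be the $\mathbb G_m$-invariant valuation which takes the value $u(s)+arm$ on $s\in H^0(V,mL)$. Its log discrepancy is $A(u)+a$.

A log smooth model of $(V,\Delta)$ gives one of $(X,D)$: take the total space of the pullback of $L^{-1}$, with the zero section added to the preimage of the boundary. Its monomial valuations centered at $o$ are the $(u,a)$ with $u$ monomial on the given model of $V$.

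Construct $\nu$ and $\ell$ from $v$ as in Section~\ref{ss-ok}, now on a model of $V$, and apply $\nu$ to sections through a local trivialization of $L$. Let $P$ be the Okounkov body of $L$ and $\sigma$ its Lebesgue probability measure. Define $\varphi_u$, $P_\cG$ and $\varphi_{u,\cG}$ as before, using sections $s_j\in H^0(V,m_jL)$ and the condition $\sum c_j(\nu(s_j),m_j)=(\gamma,1)$. Then $\varphi_v=\ell$, each $\varphi_u$ is bounded, \eqref{e-exhaust} holds, and
\begin{equation}\label{e-S}
r\,S(u)=\int_P\varphi_u\,d\sigma
\end{equation}
by \cite{BC11,BJ20}.

Put $c=A(v)/S(v)\le1$, and suppose that $c>\delta(V,\Delta)$. Then there are a divisorial valuation $w$ and $\epsilon>0$ with
\[
A(w)-cS(w)\le-2\epsilon .
\]
Apply Proposition~\ref{p-segment} to $(v,1)$ and $(w,1)$, using models of the kind just described and a finite set $\cG$ of homogeneous elements which contains a basis of $H^0(V,L)$. We get a segment $(v_t,1+b_t)$, where $(v_t)$ is a segment from $v$. Conditions (a), (b) and (c) read
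\begin{align*}
A(v_t)+b_t&\le(1-t)A(v)+tA(w),\\
v_t(s)+b_trm&\ge v(s)-Ct\,(v(s)+rm)&&\text{for }s\in H^0(V,mL),\\
v_t(s)+b_trm&\ge(1-t)v(s)+tw(s)&&\text{for }s\in\cG\cap H^0(V,mL).
\end{align*}
Some element of the basis has $v_t(s)=0$, so $b_t\ge0$.

The second line gives $\varphi_{v_t}+rb_t\ge\ell-C't$ on $P$, with $C'$ independent of $\cG$. The third gives $\varphi_{v_t}+rb_t\ge(1-t)\ell+t\varphi_{w,\cG}$ on $P_\cG$. By \eqref{e-exhaust} and \eqref{e-S}, we can therefore choose $\cG$ so that
\[
S(v_t)+b_t\ge(1-t)S(v)+t\,(S(w)-\epsilon).
\]
Since $A(v)=cS(v)$, we obtain
\[
A(v_t)-cS(v_t)\le t\,\big(A(w)-cS(w)+c\epsilon\big)-(1-c)\,b_t\le-\epsilon t .
\]
The numbers $S(v_t)\le A(v_t)/\delta(V,\Delta)$ are bounded. So $A/S$ decreases at a linear rate along $(v_t)$, and $v$ is not critical. This contradiction proves the theorem. \qed

\section{Contractibility of sublevel sets}\label{s-sub}
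In this section, on every model the fiber over $o$ is a union of components of $E$. If $W'$ dominates $W$, then $\cD(W)\subset\cD(W')$.

\subsection{Non-log canonical loci}
Let $\fa$ be an $\fm$-primary ideal and $m>0$. If $\fa\cO_W$ is invertible, put
\[
N_W(\fa,m)=\{u\in\cD(W)\mid u(\fa)>m\}.
\]
For $u\in\Val_{X,o}$, let $p_W(u)\in\cD(W)$ be obtained from $r_W(u)$ by discarding the weights of the components outside the fiber and then rescaling. The map $p_W$ is continuous and is the identity on $\cD(W)$. All components have positive log discrepancy, so (V1) and (V2) give
\begin{equation}\label{e-project}
A(u)\le1\ \text{ and }\ u(\fa)>m\quad\Longrightarrow\quad p_W(u)\in N_W(\fa,m).
\end{equation}

We need two facts about a divisorial contraction or flip in the MMP of a $\bQ$-factorial dlt pair $(Y,\Theta)$; see \cite[Lemma 16 and Theorem 19]{dFKX17}.
\begin{enumerate}
\item[(M1)] If some component of $\lfloor\Theta\rfloor$ is positive on the extremal ray, then the dual complex of $\lfloor\Theta\rfloor$ collapses to the new dual complex.
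\item[(M2)] If the contracted locus contains no stratum of $\lfloor\Theta\rfloor$, then the dual complex does not change.
\end{enumerate}

\begin{prop}\label{p-nonlc}
The set $N_W(\fa,m)$ is empty or contractible.
\end{prop}

\begin{proof}
Assume that it is nonempty.

\medskip
\noindent{\bf Step 1.} We reduce to the case where a single divisor computes $\lct(X,D;\fa)$.

If $W'$ dominates $W$, then $N_W(\fa,m)$ is a retract of $N_{W'}(\fa,m)$ by \eqref{e-project}. So we may replace $W$ by a higher model. There is a Koll\'ar component $T$ computing $\lct(X,D;\fa)$; see \cite{Xu14} and \cite[Sections 2.3 and 3.1]{LX20}. Let $\fb$ be an $\fm$-primary ideal which defines a multiple of $T$ on its plt blow-up. By the plt property, $T$ is the only divisor computing $\lct(X,D;\fb)$. Hence it is the only divisor computing $\lct(X,D;\fa^k\fb)$, for every $k$. We may assume that $\fb\cO_W$ is invertible.

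Write $\fa\cO_W=\cO_W(-F)$, $F=\sum f_jE_j$ and $a_j=A(E_j)$. Let $E^-$ be the sum of the $E_j$ with $f_j>ma_j$, and let $E^+$ be the sum of the other exceptional divisors. The function $u(\fa)$ is affine on each simplex of $\cD(W)$. So $N_W(\fa,m)$ deformation retracts to the dual complex of $E^-$, and we must show that this complex is contractible.

For a rational $\lambda$ slightly smaller than $1/m$,
\begin{equation}\label{e-signs}
a_j-\lambda f_j<0\ \text{ on }E^-,\qquad a_j-\lambda f_j>0\ \text{ on }E^+ .
\end{equation}
These strict inequalities survive if we replace $(\fa,\lambda)$ by $(\fa^k\fb,\lambda/k)$ with $k\gg0$. After doing so, $T$ is the only divisor computing $\lambda_0:=\lct(X,D;\fa)$, and $\lambda_0<\lambda$.

Let $\mu\colon W\to X$ be the structure map. Let $Z$ be the average of the divisors of more than $\lambda$ general elements of $\fa$, and write $\mu^*Z=F+M$. For a small rational $\eta>0$ and $s\in[\lambda_0,\lambda]$ put
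\[
\Theta_s=\mu_*^{-1}D+E^-+(1-\eta)E^++sM .
\]
The pair $(W,\Theta_s)$ is dlt, $\lfloor\Theta_s\rfloor=E^-$, and
\[
K_W+\Theta_s=\mu^*(K_X+D+sZ)+H_s-G_s,
\]
where
\[
G_s=\sum_{E_j\subset E^-}(sf_j-a_j)E_j,\qquad H_s=\sum_{E_j\subset E^+}(a_j-sf_j-\eta)E_j .
\]
Subtracting a small multiple of $F+M\sim_\bQ0$ makes these pairs klt. So the programs below exist and terminate by \cite[Corollary 1.4.2]{BCHM10}. We keep the same letters for birational transforms.

\medskip
\noindent{\bf Step 2.} We contract $E^+$.

By \eqref{e-signs}, $G_\lambda$ and $H_\lambda$ are effective, with supports $E^-$ and $E^+$. Run a $(K_W+\Theta_\lambda)$-MMP over $X$ with scaling of an ample divisor, and let $\rho$ be the ray of one step. If a component of $E^-$ is positive on $\rho$, then (M1) applies. Otherwise $G_\lambda\cdot\rho\le0$, so $H_\lambda\cdot\rho<0$, and the contracted locus lies in $E^+$. The fractional part of a dlt boundary contains no stratum, so (M2) applies. In both cases the homotopy type of the dual complex of $E^-$ is preserved.

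On the final model $H_\lambda-G_\lambda$ is nef over $X$ and exceptional. By the negativity lemma \cite[Lemma 3.39]{KM98}, $H_\lambda=0$. Thus $E^+$ has been contracted.

\medskip
\noindent{\bf Step 3.} We lower $s$ to $\lambda_0$.

Run a $(K+\Theta_{\lambda_0})$-MMP over $X$ with scaling of $(\lambda-\lambda_0)M$. At each step there is $s\in(\lambda_0,\lambda]$ such that the pair with boundary $\Theta_s$ is lc, $-G_s$ is nef over $X$, and the ray $\rho$ satisfies
\[
G_s\cdot\rho=0,\qquad F\cdot\rho=-M\cdot\rho<0 .
\]
We have $G_s\ne0$, since otherwise $(X,D+sZ)$ would be lc. By the negativity lemma, $G_s$ is effective and its support is the whole fiber over $o$. So every component of $E^-$ has a positive coefficient in $G_s$. One of these components is negative on $\rho$, because $F\cdot\rho<0$. Hence another one is positive on $\rho$, and (M1) applies.

On the final model $-G_{\lambda_0}$ is nef, effective and exceptional, so it is zero. Each remaining component of $E^-$ therefore computes $\lambda_0$, and so equals $T$. The dual complex is still nonempty, so it is a point.
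\end{proof}

\subsection{Proof of Theorem~\ref{t-sublevel}}
On $\cD(W)$ we have $\hvol=\vol$. By (V1), for every $v\in\cD(W)$ and $\epsilon>0$, the inequality $u\ge(1+\epsilon)^{-1}v$ holds for all $u$ in a neighborhood of $v$. In particular $\vol$ is upper semicontinuous on $\cD(W)$. After enlarging $K$, we may assume that it is a compact subpolyhedron of $\cD(W)^{<c}$.

\medskip
\noindent{\bf Step 1.} We choose finitely many ideals along geodesics.

Fix $\epsilon>0$ with $(1+\epsilon)^{2n}\max_K\vol<c$. Cover $K$ by open sets $U_1,\dots,U_l$ of $\cD(W)$ with points $v_i\in U_i\cap K$ such that $u\ge(1+\epsilon)^{-1}v_i$ on $U_i$. Put $w_i=(1+\epsilon)^{-2}v_i$. Then
\begin{equation}\label{e-cover}
\vol(w_i)<c,\qquad u\ge(1+\epsilon)w_i\quad\text{for }u\in U_i .
\end{equation}
Choose $\kappa$ with $w_i\le\kappa w_{i'}$ for all $i,i'$, and an integer $J>\kappa/\epsilon$. For $0\le j\le J$ put $t_j=j/J$, and define a function on $R$ by
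\[
h_{i,j}=(1-t_j)w_i+t_jw_1 .
\]
Then
\begin{equation}\label{e-step}
h_{i,j+1}\le(1+\kappa/J)\,h_{i,j}.
\end{equation}
Let $\fc_{i,j}=\cF^m_{t_j}(w_i,w_1)$, the ideal generated by $\{h_{i,j}\ge m\}$. By Theorem~\ref{t-blq}, we can fix $m$ so large that $\mult(\fc_{i,j})<cm^n$ for all $i,j$.

Choose $W'$ dominating $W$ on which every sum of some of the ideals $\fc_{i,j}$ becomes invertible. Put $N_{i,j}=N_{W'}(\fc_{i,j},m)$. If $u\in N_{i,j}$, then $\fc_{i,j}^k\subset\fa_{km}(u)$ for all $k$, so $\vol(u)\le\mult(\fc_{i,j})/m^n$. Thus
\[
N_{i,j}\subset\cD(W')^{<c}.
\]
An intersection of sets $N_{i,j}$ is the set $N_{W'}(\cdot\,,m)$ of the sum of the corresponding ideals. By Proposition~\ref{p-nonlc}, it is empty or contractible. By the nerve theorem, a union of sets $N_{i,j}$ with a common point is contractible.

\medskip
\noindent{\bf Step 2.} We find common points.

Triangulate $K$ so finely that the closed star of each vertex $p$ lies in some $U_{i(p)}$. Let $\omega$ be a simplex and $0\le j<J$. We claim that the sets $N_{i(p),j}$ and $N_{i(p),j+1}$, where $p$ runs over the vertices of $\omega$, have a common point.

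Take $v\in\omega$. By Theorem~\ref{t-convex}, there is $u$ with $A(u)\le1$ and $u\ge(1-t_j)v+t_jv_1$. By \eqref{e-cover} and \eqref{e-step}, for each vertex $p$ of $\omega$,
\[
u\ge(1+\epsilon)\,h_{i(p),j}\ge\frac{1+\epsilon}{1+\kappa/J}\,h_{i(p),j+1}.
\]
So $u(\fc_{i(p),j})>m$ and $u(\fc_{i(p),j+1})>m$. By \eqref{e-project}, $p_{W'}(u)$ is a common point.

\medskip
\noindent{\bf Step 3.} We construct the homotopy.

To the cells of $K\times[0,J]$ assign the sets
\[
B(\omega\times\{j\})=\bigcup_{p}N_{i(p),j},\qquad B(\omega\times[j,j+1])=\bigcup_p\big(N_{i(p),j}\cup N_{i(p),j+1}\big),
\]
where $p$ runs over the vertices of $\omega$. These sets are contractible by Steps 1 and 2, and $B(e')\subset B(e)$ whenever $e'$ is a face of $e$.

By \eqref{e-cover}, $U_i\subset N_{i,0}$. So the inclusion of $K$ maps each $\omega$ into $B(\omega\times\{0\})$. The set $N_{i,J}$ does not depend on $i$, so a constant map sends every $\omega$ into $B(\omega\times\{J\})$. We extend these two maps over $K\times[0,J]$ by induction on the dimension of the cells, sending each cell $e$ into $B(e)$. The result is a null-homotopy of $K$ in $\cD(W')^{<c}$. \qed

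\section{Examples}\label{s-ex}
\begin{enumerate}
\item \emph{Geodesics leave the valuation space.} On $\mathbb A^2$, let $v$ and $w$ be monomial with weights $(1,3)$ in the coordinates $(x,y)$ and $(x,y-x^2)$ respectively. For $\cF=\cF_{1/2}(v,w)$, both $y$ and $y-x^2$ lie in $\cF^{5/2}$, so $\cF(x^2)\ge5/2$. But $\cF^\lambda\subset(x^2,y)$ for $\lambda>1$, so $\cF(x)=1$. Thus $\cF$ is not a valuation.

\item \emph{The model must vary.} Let $X$ be an anticanonical cone over a K-unstable Fano manifold $V$, and let $W$ be the resolution that extracts $V$. Then $\cD(W)$ is a point. The valuation $\ord_V$ minimizes $\hvol$ on it, but by \cite{LX20} it is not a global minimizer. The segment of Theorem~\ref{t-descent} appears only after the model or its boundary is enlarged.

\item \emph{The boundary must be effective.} On $\mathbb A^2$ take $D=-a\,(x+y=0)$ with $a>0$. The monomial valuations with weights $(2,1)$ and $(1,2)$ both have log discrepancy $3+a$. A valuation $u$ dominating their average has $u(x),u(y)\ge3/2$, so $A(u)\ge3+3a/2$. Hence Theorem~\ref{t-convex} fails for sub-pairs.

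\item \emph{The bound in Theorem~\ref{t-fano} is sharp.} Let $(V,\Delta)=(\mathbb P^1,a\cdot\infty)$ with $0<a<1$. Every cone is a ray, so every nontrivial valuation is critical for $A/S$. At a point $p\ne\infty$ the ratio is $2/(2-a)$, which tends to $1$ as $a\to0$. However $\delta(V,\Delta)=(2-2a)/(2-a)<1$.
\end{enumerate}

\begin{thebibliography}{BdFFU15}
\small
\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).
\bibitem[Blu18]{Blu18} H. Blum, Existence of valuations with smallest normalized volume, Compos. Math. 154 (2018).
\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, Thresholds, valuations, and K-stability, Adv. Math. 365 (2020).
\bibitem[BLQ24]{BLQ24} H. Blum, Y. Liu and L. Qi, Convexity of multiplicities of filtrations on local rings, Compos. Math. 160 (2024).
\bibitem[BLXZ23]{BLXZ23} H. Blum, Y. Liu, C. Xu and Z. Zhuang, The existence of the K\"ahler--Ricci soliton degeneration, Forum Math. Pi 11 (2023).
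\bibitem[BC11]{BC11} S. Boucksom and H. Chen, Okounkov bodies of filtered linear series, Compos. Math. 147 (2011).
\bibitem[BdFFU15]{BdFFU15} S. Boucksom, T. de Fernex, C. Favre and S. Urbinati, Valuation spaces and multiplier ideals on singular varieties, in: Recent advances in algebraic geometry, Cambridge Univ. Press, 2015.
\bibitem[Cut13]{Cut13} S. D. Cutkosky, Multiplicities associated to graded families of ideals, Algebra Number Theory 7 (2013).
\bibitem[dFKX17]{dFKX17} T. de Fernex, J. Koll\'ar and C. Xu, The dual complex of singularities, Adv. Stud. Pure Math. 74 (2017).
\bibitem[JM12]{JM12} M. Jonsson and M. Musta\c t\u a, Valuations and asymptotic invariants for sequences of ideals, Ann. Inst. Fourier 62 (2012).
\bibitem[JoM08]{JoM08} S.-Y. Jow and E. Miller, Multiplier ideals of sums via cellular resolutions, Math. Res. Lett. 15 (2008).
\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.
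\bibitem[LM09]{LM09} R. Lazarsfeld and M. Musta\c t\u a, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[Li18]{Li18} C. Li, Minimizing normalized volumes of valuations, Math. Z. 289 (2018).
\bibitem[LX18]{LX18} C. Li and C. Xu, Stability of valuations: higher rational rank, Peking Math. J. 1 (2018).
\bibitem[LX20]{LX20} C. Li and C. Xu, Stability of val
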